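\documentclass[a4paper]{article}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{indentfirst}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{example}[theo]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\BH}{\mathrm{BH}}
\newcommand{\GH}{\mathrm{GH}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\wh}{\widehat}

\title{Families of generalized Hadamard codes:\\ the determinant is the only asymptotic obstruction}
\author{Claude}
\date{Autonomous unpublished manuscript}

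\begin{document}
\maketitle

\begin{abstract}
A generalized Hadamard code over $\F_q$ is the code of length $n$, with $qn$ codewords and minimum distance $n-n/q$, defined by a generalized Hadamard matrix of order $n$. For $q=2$, Seberry proved in 1976 that every positive integer becomes such a length after multiplication by a large power of $2$. The analogue for odd $q$ is false, because of a condition imposed by the determinant.

We prove that there is no other obstruction. If $q$ is a power of the prime $p$, codes of length $p^sm$ exist for all large $s$ if and only if $p=2$, or $m$ is even, or every prime $\ell\ne p$ dividing $m$ to an odd power has odd order modulo $p$. We obtain the corresponding theorem for Butson matrices over the $h$-th roots of unity, for every $h$. We also determine the groups of odd order that a $p$-group completes to the group of a generalized Hadamard full propelinear code. In the binary case, every finite group is completed by a group $\Z_2^a\times\Z_4\times\cQ_8$.
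\end{abstract}

\section{Introduction}

Much of what is known about nonlinear Hadamard codes comes from the groups that act on them. Del R\'io and Rif\`a \cite{dRR} described the Hadamard codes given by subgroups of $\Z_2^{k_1}\times\Z_4^{k_2}\times\cQ_8^{k_3}$ and found that the quaternion factor produces codes beyond the $\Z_2\Z_4$-linear ones. Montolio and Rif\`a \cite{MR} then realized all their possible ranks and kernels. The length of these codes is a power of $2$. Full propelinear codes \cite{RS} are free of this restriction, and the theory has been carried over to the $q$-ary codes of generalized Hadamard matrices \cite{DRV,ABE}. Two existence questions lie behind this work: which lengths occur, and which groups. Up to a power of the characteristic of the alphabet, we answer the first one completely and the second one for groups of odd order.

For binary codes, Seberry \cite{Seb} proved that $2^sm$ is a length for every $m$ and all large $s$. Her bound on $s$ has been improved several times; see \cite{Cra,DJ} and the survey \cite{EKLO}. Much less is known for an odd prime $p$. Butson \cite{But} and Jungnickel \cite{Jun} obtained the lengths $2p^s$. De Launey and Dawson \cite{dLD} obtained $p^sm$, for large $s$, when $m$ is the order of a real Hadamard matrix. Even with the Hadamard conjecture, their theorem says nothing about $m>2$ unless $4\mid m$. In the other direction, the determinant excludes infinitely many odd $m$, whatever $s$ is \cite{dL,Bro,Win}. We know of no odd $p$ for which the possible values of $m$ had been determined.

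Section~\ref{sec:pre} fixes the notation and states the classical results that we use.

Section~\ref{sec:fourier} contains the tool on which everything rests. The Fourier transform of a vector-valued function on $\F_q^k$ preserves, up to scaling, the second moment of the values and the $\Z[1/p]$-module that they span. Theorem~\ref{transfer} is a converse: two lists of vectors that share these invariants are the values and the spectrum of a single function, for some $k$.

In Section~\ref{sec:lengths} we take for one list the matrices with entries in the alphabet, and for the other some integral matrices with orthogonal rows. The latter exist as soon as the determinant allows it. This gives the main results, Theorem~\ref{butson} for Butson matrices and Theorem~\ref{gh} for generalized Hadamard codes. The conditions in both are necessary and sufficient.

Section~\ref{sec:groups} deals with groups. Binary Hadamard groups of order $2^sm$ were constructed for every odd $m$ in \cite{dLS,dLK}. Theorem~\ref{oddgroups} treats every $q$ and allows a group of order $m$ to be prescribed. Theorem~\ref{z2z4q8} shows that, for every finite group $G$, some $G\times\Z_2^a\times\Z_4\times\cQ_8$ is the group of a binary Hadamard full propelinear code.

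\section{Preliminaries}\label{sec:pre}

Throughout, $p$ is a prime, $q$ is a power of $p$, $\F=\F_q$ and $\Lambda=\Z[1/p]$. We write $\zeta_h=e^{2\pi i/h}$. An \emph{affine combination} is a linear combination with coefficients in $\Lambda$ whose sum is $1$.

A \emph{Butson matrix} $\BH(n,h)$ is an $n\times n$ matrix $H$ of $h$-th roots of unity with $HH^*=nI$. A \emph{generalized Hadamard matrix} $\GH(n,q)$ is an $n\times n$ matrix over $\F$ in which the difference of any two distinct rows contains each element of $\F$ exactly $n/q$ times. Adding all the constant vectors to its rows gives a \emph{generalized Hadamard code} of length $n$. A nontrivial additive character of $\F$ turns a $\GH(n,q)$ into a $\BH(n,p)$.

\begin{defi}
A positive integer $n$ satisfies the \emph{determinant condition} for $h$ if $n^n=x\bar x$ for some $x\in\Z[\zeta_h]$. It is \emph{$p$-admissible} if $p=2$, or $n$ is even, or every prime $\ell\neq p$ dividing $n$ to an odd power has odd multiplicative order modulo $p$.
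\end{defi}

The order of a $\BH(n,h)$ satisfies the determinant condition, with $x=\det H$. Note that $p^sm$ is $p$-admissible exactly when $m$ is. The following fact is standard.

\begin{lemm}\label{admissible}
Let $p$ be odd and $p\mid n$. Then $n$ satisfies the determinant condition for $p$ if and only if it is $p$-admissible.
\end{lemm}

\begin{proof}
If $n$ is even, take $x=n^{n/2}$. Let $n$ be odd. If $\ell\ne p$ has even order modulo $p$, the primes of $\Z[\zeta_p]$ above $\ell$ are unramified and fixed by complex conjugation. So $n^n=x\bar x$ forces the exponent of $\ell$ in $n$ to be even. If $\ell$ has odd order $f$, then $f<n$ and $\ell^f=J\bar J$, where $J=J(\chi,\chi)$ is the Jacobi sum of a character of order $p$ of $\F_{\ell^f}^*$. Also $p=g\bar g$ for the quadratic Gauss sum $g\in\Z[\zeta_p]$. When $n$ is $p$-admissible, $n^n$ is a product of such numbers and the square of an integer.
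\end{proof}

To treat the two kinds of matrices together, we work with a ring $R$, an \emph{alphabet} $A\le R^\times$ and an injective homomorphism $\omega:(\F,+)\to A$, with image $N$. They are chosen in one of two ways.
\begin{enumerate}
\item[(B)] Here $h$ is odd, $p\mid h$ and $q=p$. We take $R=\Lambda[\zeta_h]$, $A=\langle\zeta_h\rangle$ and $\omega(a)=\zeta_p^a$.
\item[(G)] Here $q$ is arbitrary and $A=N$ is a multiplicative copy of $(\F,+)$. We take $R=\Lambda[N]/(\sum_{c\in N}c)$, which is a product of copies of $\Lambda[\zeta_p]$.
\end{enumerate}
In both cases $A$ spans $R$ over $\Lambda$, we have $\sum_{c\in N}c=0$, and inversion in $A$ extends to an involution $x\mapsto\bar x$ of $R$. A \emph{Hadamard matrix over $A$} is a matrix $H\in A^{n\times n}$ with $HH^*=nI$ over $R$. This is a $\BH(n,h)$ in case (B) and a $\GH(n,q)$ in case (G). Kronecker products of such matrices are again Hadamard, and $(\omega(xy))_{x,y\in\F}$ is one of order $q$.

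Put $K=R\otimes\Q$. All the remaining tensor products are over $\Q$.

\begin{lemm}\label{iota}
There is a linear map $\iota:K\to K\otimes K$ with $\sum_{a\in A}ax\otimes ay=\iota(x\bar y)$ for all $x,y\in K$.
\end{lemm}

\begin{proof}
Put $\iota(z)=\sum_a az\otimes a$. For $y\in A$ the identity is the substitution $a\mapsto ay^{-1}$, and both sides are linear in $y$.
\end{proof}

Let $V$ be a finite-dimensional $\Q$-space on which $N$ acts linearly, with $\sum_{c\in N}c$ acting as $0$. The \emph{Fourier transform} of a function $\varphi:E\to V$, where $E=\F^k$, is
$$\wh\varphi(\xi)=\sum_{x\in E}\omega(x\cdot\xi)\varphi(x).$$
Applying it twice gives $x\mapsto|E|\varphi(-x)$. Suppose that $V$ is a $K$-algebra with an involution $*$ extending that of $K$. The transform of $y\mapsto\sum_x\varphi(x+y)\varphi(x)^*$ is then $\wh\varphi\,\wh\varphi^{\,*}$. Hence
\begin{equation}\label{auto}
\text{if $\wh\varphi(\xi)\wh\varphi(\xi)^*$ is constant, then }\sum_x\varphi(x+y)\varphi(x)^*=0\text{ for all }y\neq0.
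\end{equation}

In case (G), let $\Gamma$ be a group of order $qn$ with $N$ in its center, and put $\cB(\Gamma)=\Lambda[\Gamma]/(\sum_{c\in N}c)$. This is an $R$-algebra with involution $\gamma^*=\gamma^{-1}$, and any transversal $X\ni1$ of $N$ is an $R$-basis. The coefficient of $1$ is a trace $\tau$, and $\tau(uv^*)=\sum_{x\in X}u_x\bar v_x$.

We call $\Gamma$ a \emph{Hadamard group over $\F$} if the sum $f$ of the elements of some transversal satisfies $ff^*=n$. That transversal is then a relative $(n,q,n,n/q)$-difference set. The vectors $\gamma f\in N^X$, $\gamma\in\Gamma$, form a generalized Hadamard code, on which $\Gamma$ acts regularly while $\Gamma/N$ acts regularly on the coordinates. Up to a translation, these are the \emph{Hadamard full propelinear codes} with group $\Gamma$ \cite{RS,ABE}. For $q=2$ the groups are those introduced by Ito \cite{Ito}.

Besides elementary algebraic number theory, we use three classical theorems.

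\emph{Weil's bound} \cite[Theorem 5.41]{LN}. Let $c_1,\dots,c_r$ be distinct elements of a finite field $L$, and let $\chi_1,\dots,\chi_r$ be characters of $L^*$, not all trivial, extended by $\chi_i(0)=0$. Then $|\sum_{z\in L}\prod_i\chi_i(z+c_i)|\le(r-1)|L|^{1/2}$.

\emph{The Hasse--Minkowski theorem}, in the following form. A totally positive quadratic form in four variables over a totally real number field represents every totally positive element.

\emph{Strong approximation} \cite[Theorem 7.12]{PR}. Let $\mathbf G$ be a simply connected, absolutely almost simple group over a number field $k$, and let $S$ be a finite set of places with $\prod_{v\in S}\mathbf G(k_v)$ noncompact. Then $\mathbf G(k)$ is dense in the restricted product of the groups $\mathbf G(k_v)$, $v\notin S$.

\section{Properties of the Fourier transform. Values and spectrum}\label{sec:fourier}

Let $V$ be as above. A \emph{list} is a finite formal sum $\mu=\sum\mu_v[v]$, with $v\in V$ and $0\le\mu_v\in\Lambda$, subject to $[0]=0$ and $[cv]=[v]$ for $c\in N$. Thus a list assigns weights to the nonzero $N$-orbits of $V$. Its \emph{mass} is the sum of these weights, and $\supp\mu$ is the union of the orbits of positive weight. Its \emph{span} is the $\Lambda$-module generated by $\supp\mu$. Its \emph{moment} is $\sum\mu_vQ(v)$, where
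$$Q(v)=\sum_{c\in N}cv\otimes cv\in V\otimes V.$$

\begin{theo}\label{transfer}
Let $\mu$ and $\nu$ be lists of mass $1$ with the same span and the same moment. Then there are $E=\F^k$, a function $\varphi:E\to V$ and a rational $\lambda>0$ such that
$$\varphi(x)\in\supp\mu\quad\text{and}\quad\wh\varphi(\xi)\in\lambda\supp\nu\qquad\text{for all }x,\xi\in E.$$
\end{theo}

We shall pass from $\mu$ to $\nu$ by a sequence of transforms on $q$ points, and show that any such sequence can be performed by a single transform. Zeros are allowed along the way and removed at the end.

\begin{defi}
For $\varphi:E\to V$ put $[\varphi]=\sum_{x\in E}[\varphi(x)]$. We write $\mu\simeq\mu'$ if $\mu'$ is obtained from $\mu$ by multiplying all the weights by $q^a$ and all the vectors by $q^b$, for some $a,b\in\Z$. We write $\mu\sim\nu$ if $[\varphi]\simeq\mu$ and $[\wh\varphi]\simeq\nu$ for some function $\varphi$ on some $\F^k$.
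\end{defi}

The relation $\sim$ is symmetric, by Fourier inversion. The next lemma uses the device of McFarland \cite{McF}, which also underlies the building blocks of Davis and Jedwab \cite{DaJ}. Its case $a=0$ shows that $\sim$ is reflexive.

\begin{lemm}\label{move}
For every list $\kappa$, every $\psi:\F\to V$ and every $0\le a\in\Lambda$,
\begin{equation}\label{eqmove}
\kappa+aq[\psi]\ \sim\ \kappa+a[\wh\psi].
\end{equation}
\end{lemm}

\begin{proof}
After multiplying by a power of $q$, we may assume that $a$ and the weights of $\kappa$ are integers. Form a family of functions on $\F$ from $aq$ copies of $\psi$ and, for each term $\kappa_v[v]$, from $\kappa_v$ copies of the function that is $v$ at $0$ and zero elsewhere. Add zero functions so that the family $(\varphi_z)$ is indexed by a space $Z=\F^r$. Then
$$\sum_z[\varphi_z]=\kappa+aq[\psi],\qquad\sum_z[\wh\varphi_z]=q(\kappa+a[\wh\psi]).$$
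The function $\Phi(x,z,w)=\omega(z\cdot w)\varphi_z(x)$ on $\F\times Z\times Z$ has transform $\wh\Phi(\xi,\zeta,\eta)=|Z|\,\omega(-\zeta\cdot\eta)\wh\varphi_{-\eta}(\xi)$. This proves (\ref{eqmove}).
\end{proof}

Transitivity is the essential point. We prepare it with a lemma in the spirit of Wilson's use of cyclotomy in design theory \cite{Wil}.

\begin{lemm}\label{units}
Let $E=\F^k$ and $r_d=(q^d-1)/(q-1)$. For every large $d$ there are a finite commutative $\F$-algebra $\cA$ and an injective $\F$-affine map $\gamma:E\to\cA$, whose values are units, such that $(n_i)\mapsto\prod_{i\in E}\gamma(i)^{n_i}$ is a well-defined injective homomorphism $(\Z/r_d)^E\to\cA^\times$.
\end{lemm}

\begin{proof}
Regard $E$ as a subspace of $L=\F_{q^d}$, and let $H\le L^*$ have order $r_d$. Put
$$\Omega=\{z\in L:z+E\subseteq H\},\qquad\cA=L^\Omega,\qquad\gamma(i)=(z+i)_{z\in\Omega}.$$
Let $\chi$ generate the character group of $L^*$, and for $n\in\Z^E$ put
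$$\sigma(n)=\sum_{z\in\Omega}\prod_{i\in E}\chi(z+i)^{n_i}.$$
The indicator function of $H$ is $(q-1)^{-1}\sum_{j=0}^{q-2}\chi^{jr_d}$. Inserting it for each $i$ and applying Weil's bound, we get
$$|\Omega|=\sigma(0)=(q-1)^{-|E|}q^d+O(q^{d/2}),$$
and $\sigma(n)=O(q^{d/2})$ whenever $n\not\equiv0\pmod{r_d}$. The implied constants depend only on $|E|$. So, for large $d$, the set $\Omega$ is nonempty and $\gamma$ is injective. A relation $\prod\gamma(i)^{n_i}=1$ gives $\sigma(n)=|\Omega|$, and hence $n\equiv0\pmod{r_d}$.
\end{proof}

A \emph{copy} of $\varphi:E\to V$ on an $\F$-space $X$ is a function obtained by transporting $\varphi$ along an injective affine map $i\mapsto x_0+Si$ and extending it by zero. Its transform is $\xi\mapsto\omega(x_0\cdot\xi)\wh\varphi(S^T\xi)$, whose list is $(|X|/|E|)[\wh\varphi]$.

For an array $M:X\times Y\to V$ we call $M(\cdot,y)$ a \emph{row} and $M(x,\cdot)$ a \emph{column}. If
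\begin{equation}\label{array}
\Phi(x,\eta)=\sum_y\omega(-y\cdot\eta)M(x,y),\quad\text{then}\quad\wh\Phi(\xi,y)=|Y|\sum_x\omega(x\cdot\xi)M(x,y).
\end{equation}
Thus the values of $\Phi$ come from the transforms of the columns, and those of $\wh\Phi$ from the transforms of the rows.

\begin{lemm}\label{transitive}
The relation $\sim$ is transitive.
\end{lemm}

\begin{proof}
By symmetry, it is enough to show that $[\wh\varphi_2]\sim[\wh\varphi_1]$ whenever $\varphi_1:E_1\to V$ and $\varphi_2:E_2\to V$ are nonzero functions with $[\varphi_1]\simeq[\varphi_2]$.

Replacing a function $\varphi$ by $(x,w)\mapsto\omega(w)\varphi(x)$, $w\in\F$, multiplies $[\varphi]$ by $q$, preserves $[\wh\varphi]$ up to $\simeq$, and makes the multiset of values $N$-invariant. Rescale $\varphi_2$ by a power of $q$ and apply this operation a suitable number of times to each function. We may then assume that they have the same multiset of nonzero values. Let $T\subseteq E_1$ be the set where $\varphi_1\ne0$. There is a bijection $\pi$ from $T$ to the set where $\varphi_2\neq0$, with $\varphi_2(\pi(i))=\varphi_1(i)$.

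For a large $d$, let $\gamma_1:E_1\to\cA_1$ and $\gamma_2:E_2\to\cA_2$ be given by Lemma~\ref{units}. Let $U=(\Z/r_d)^T$, with standard basis $(b_i)$. We have injective homomorphisms $x:U\to\cA_1^\times$ and $y:U\to\cA_2^\times$ with
$$x(b_i)=\gamma_1(i),\qquad y(b_i)=\gamma_2(\pi(i))^{-1}.$$
Define an array on $\cA_1\times\cA_2$ by
$$M_d\big(x(u+b_i),\,y(u)\big)=\varphi_1(i)\qquad(u\in U,\ i\in T),$$
and by zero elsewhere. Row $y(u)$ is the copy of $\varphi_1$ along $i\mapsto x(u)\gamma_1(i)$. Column $x(u)$ has the value $\varphi_1(i)$ at $y(u-b_i)=y(u)\gamma_2(\pi(i))$, so it is the copy of $\varphi_2$ along $j\mapsto y(u)\gamma_2(j)$. There are $r_d^{|T|}$ nonzero rows and as many nonzero columns.

Since $r_{d+1}=qr_d+1$ is prime to $r_d$, some power $q^c$ equals $\alpha r_d^{|T|}+\beta r_{d+1}^{|T|}$ with integers $\alpha,\beta\ge0$. Place $\alpha$ arrays $M_d$ and $\beta$ arrays $M_{d+1}$ block-diagonally in $X\times Y$, using pairwise disjoint affine subspaces of two large spaces $X$ and $Y$. The resulting array has exactly $q^c$ nonzero rows, all copies of $\varphi_1$, and exactly $q^c$ nonzero columns, all copies of $\varphi_2$. The function $\Phi$ of (\ref{array}) satisfies $[\Phi]\simeq[\wh\varphi_2]$ and $[\wh\Phi]\simeq[\wh\varphi_1]$.
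\end{proof}

\begin{lemm}\label{algebra}
Two lists $\mu,\nu$ with the same span $W$ and the same moment satisfy $\mu\sim\nu$.
\end{lemm}

\begin{proof}
On the lists supported in $W$, let $\equiv$ be the equivalence relation generated by the moves (\ref{eqmove}) with $\psi:\F\to W$. It is compatible with addition and with multiplication by positive elements of $\Lambda$. By Lemmas~\ref{move} and~\ref{transitive}, it suffices to prove that $\mu\equiv\nu$.

\emph{Step 1: $\mu+\kappa\equiv\nu+\kappa$ for some list $\kappa$.} Let $\mathcal M$ be the free $\Lambda$-module on the nonzero orbits in $W$, modulo all the elements $q[\psi]-[\wh\psi]$. We compute in $\mathcal M$.

Any family $(u_\xi)_{\xi\in\F}$ in $W$ is the transform of some $\psi:\F\to W$, and $\psi(0)=q^{-1}\sum u_\xi$. Adding $w$ to $\psi(0)$ adds $w$ to every $u_\xi$. Therefore
$$\sum_\xi\big([u_\xi+w]-[u_\xi]\big)=q\big([\psi(0)+w]-[\psi(0)]\big),$$
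and the right side depends only on $w$ and $\sum u_\xi$. Comparing the families $(u,v,0,\dots,0)$ and $(u+v,0,\dots,0)$, we see that the symmetric function
$$B(u,w)=[u+w]-[u]-[w]$$
is additive in $u$. So it is $\Lambda$-bilinear. The function $f(w)=2[w]-B(w,w)$ is additive and $N$-invariant. Hence $qf(w)=f(\sum_ccw)=0$, and $f=0$.

The module $W$ is free, say with basis $w_1,\dots,w_r$. Define a bilinear map $B_0$ by letting $B_0(w_i,w_j)$ be $B(w_i,w_j)$, $[w_i]$ or $0$, according as $i<j$, $i=j$ or $i>j$. Since $f=0$, we have $B_0(u,w)+B_0(w,u)=B(u,w)$. So $w\mapsto[w]-B_0(w,w)$ is additive. Summing its values at the vectors $cw$, and viewing $B_0$ as a linear map on $W\otimes_\Lambda W\subseteq V\otimes V$, we obtain
$$q[w]=B_0(Q(w)).$$
Thus the class of a list in $\mathcal M$ depends only on its moment. Consequently $\mu-\nu=\sum a_i(q[\psi_i]-[\wh\psi_i])$ as formal sums, with $a_i\in\Lambda$, and $\kappa=\sum|a_i|(q[\psi_i]+[\wh\psi_i])$ has the required property.

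\emph{Step 2: if $\rho$ is $\mu$ or $\nu$, then $\kappa+\kappa'\equiv a\rho$ for some list $\kappa'$ and some $a>0$.} Let $W'$ be the set of $w\in W$ such that $[w]$ plus some list is equivalent to a positive multiple of $\rho$. It is $N$-invariant and contains $\supp\rho$. It is closed under addition, because for $\psi=(u,v,0,\dots,0)$ we have $q[u]+q[v]\equiv[\wh\psi]$ and $\wh\psi(0)=u+v$. It is closed under negation, because $-w=\sum_{c\ne1}cw$. It is closed under division by $q$, because a constant $\psi$ gives $q^2[w/q]\equiv[w]$. Hence $W'=W$, and the claim follows.

\emph{Step 3: cancellation of $\kappa$.} This is the usual removal of a catalyst in an ordered monoid. Using Step 1 repeatedly, $j\mu+\kappa\equiv j\nu+\kappa$ for every positive integer $j$. Let $b,b'\in\Lambda$ be positive and let $j$ be a power of $q$ with $ab/j\le b'$. Then
$$b\mu+(b/j)\kappa\equiv b\nu+(b/j)\kappa,$$
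and by Step 2 the list $b'\rho$ is equivalent to $(b/j)\kappa$ plus another list. So $b\mu+b'\rho\equiv b\nu+b'\rho$. Taking first $\rho=\mu$ and then $\rho=\nu$, we conclude that
$$\mu\equiv(1-q^{-1})\nu+q^{-1}\mu\equiv\nu.\qedhere$$
\end{proof}

To remove the zeros we tile an $\F$-space by affine images of a given set. For $q=2$ the existence of such a tiling follows from a theorem of Gruslys \cite{Gru}. The affine version has a short proof for every $q$.

\begin{lemm}\label{zeros}
Suppose that the number of points where $\varphi:E\to V$ is nonzero is a power of $q$. Then there is a nowhere zero function $\Phi$ with $[\Phi]\simeq[\varphi]$ and $[\wh\Phi]\simeq[\wh\varphi]$, such that $\wh\Phi$ is nowhere zero if $\wh\varphi$ is.
\end{lemm}

\begin{proof}
Let $T$ be the set of these points, $|T|=q^r$. We may assume that $E\ne0$, and identify $E$ with an extension field $L$ of $\F$. Let $U$ be the group of elements with constant term $1$ in $L[\varepsilon]/(\varepsilon^{|L|})$. It is also an affine space over $\F$. The logarithmic derivative $u\mapsto\varepsilon u'/u$ is a homomorphism from $U$ to the additive group of the ring, and it sends
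$$g_i=1-i\varepsilon\quad\text{to}\quad-\sum_{j=1}^{|L|-1}i^j\varepsilon^j.$$
For $i\neq0$ these images are linearly independent, by Vandermonde's determinant. Hence there is a homomorphism $\theta:U\to\F^r$ such that $i\mapsto\theta(g_i)$ is a bijection from $T$ to $\F^r$. Every element of $U$ is then uniquely of the form $ug_i$, with $u\in\ker\theta$ and $i\in T$.

Choose a bijection $y$ from $\ker\theta$ to an $\F$-space $Y$. Let $M$ be the array on $U\times Y$ whose row $y(u)$ is the copy of $\varphi$ along $i\mapsto ug_i$. Each column has exactly one nonzero entry, and each $i\in T$ accounts for $|Y|$ columns. The function $\Phi$ of (\ref{array}) has the stated properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{transfer}]
Lemma~\ref{algebra} gives $\varphi$ with $[\varphi]\simeq\mu$ and $[\wh\varphi]\simeq\nu$. Since both masses are $1$, the numbers of nonzero values of $\varphi$ and of $\wh\varphi$ are powers of $q$. Apply Lemma~\ref{zeros} to $\varphi$, and apply it again to the transform of the result. We get $\Psi$ with $[\Psi]\simeq\nu$ and $[\wh\Psi]\simeq\mu$, such that neither $\Psi$ nor $\wh\Psi$ has zeros. A suitable multiple $q^b\wh\Psi$ is the required function.
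\end{proof}

\section{Generalized Hadamard codes}\label{sec:lengths}

We first specialize Theorem~\ref{transfer} to functions whose values are words over $A$. Let $\Delta\subseteq K\otimes K$ be the $\Lambda$-module generated by the elements $Q(a)-Q(1)$, $a\in A$. In case (G) it is zero.

\begin{prop}\label{rounding}
Let $X$ be a finite set and let $\cT\subseteq R^X\setminus\{0\}$ be finite, with $A\cT=\cT$. Assume the following.
\begin{enumerate}
\item\label{c1} The mean of $t_x\bar t_y$ over $t\in\cT$ is $1$ if $x=y$, and $0$ otherwise.
\item\label{c2} $\cT$ spans $R^X$ over $\Lambda$.
\item\label{c3} Some affine combination of the vectors $(Q(t_x))_{x\in X}$, $t\in\cT$, has all its coordinates in $Q(1)+\Delta$.
\end{enumerate}
Then there are $\varphi:\F^k\to A^X$ and $\lambda>0$ such that $\wh\varphi$ takes its values in $\lambda\cT$.
\end{prop}

\begin{proof}
Take $V=K^X$ and consider the rational linear system
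\begin{equation}\label{system}
\sum_{v\in A^X}\alpha_v=\sum_{t\in\cT}\beta_t=1,\qquad\sum_{v\in A^X}\alpha_vQ(v)=\sum_{t\in\cT}\beta_tQ(t).
\end{equation}
We view an element of $V\otimes V$ as an $X\times X$ matrix over $K\otimes K$. By Lemma~\ref{iota}, the mean of $Q$ over an $A$-invariant set depends only on the means of the products $t_x\bar t_y$. So, by item~\ref{c1}, the two uniform distributions give a positive rational solution.

Next we find a solution over $\Lambda$, without regard to signs. Let $\mathcal S$ be the set of affine combinations of the $Q(v)$, $v\in A^X$. Multiply the coordinates of $v$ by independent elements of $N$ and take the mean of $Q$. This is an affine combination, and it equals $\diag(Q(v_x))$. Hence $\mathcal S$ contains every diagonal matrix with entries in $Q(1)+\Delta$.

If two coordinates $x\ne y$ are multiplied by the same element of $N$, the mean acquires the entry $\sum_ccv_x\otimes cv_y$ at $(x,y)$, together with its mirror image at $(y,x)$. Here $v_x,v_y\in A$ are arbitrary, and $A$ spans $R$. So $\mathcal S$ is invariant under adding $\Lambda$-multiples of the off-diagonal part of $Q(t)$, for any $t\in R^X$. With the coefficients $\beta_t$ of item~\ref{c3}, we conclude that $\sum\beta_tQ(t)\in\mathcal S$.

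The solution space of the homogeneous system has a basis of integer vectors, and $\Lambda$ is dense in $\mathbb R$. Therefore the solutions of (\ref{system}) over $\Lambda$ are dense among the real ones, and one of them is positive. For this solution, $\mu=\sum\alpha_v[v]$ and $\nu=\sum\beta_t[t]$ have mass $1$ and the same moment.

The span of $\nu$ is $R^X$, by item~\ref{c2}. So is that of $\mu$: if $v^{(c)}$ denotes $v$ with its coordinate $x$ multiplied by $c$, then $\sum_{c\in N}(v-v^{(c)})$ is $qv_x$ at $x$ and zero elsewhere. Theorem~\ref{transfer} now applies.
\end{proof}

The determinant condition enters only through the next lemma.

\begin{lemm}\label{integral}
Let $h$ be odd, $p\mid h$, and let $m\ge3$ satisfy the determinant condition for $h$. Then there is an $m\times m$ matrix $T$ over $\Lambda[\zeta_h]$ with $TT^*=mI$.
\end{lemm}

\begin{proof}
Let $K=\Q(\zeta_h)$, let $k$ be its maximal real subfield and let $\mathcal O=\Z[\zeta_h]$. Fix $x\in\mathcal O$ with $x\bar x=m^m$. We call an $m\times m$ matrix $T$ a \emph{solution} if $TT^*=mI$ and $\det T=x$.

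There is a solution $T_0$ over $K$. If $m$ is odd, put $\alpha=x/m^{(m-1)/2}$. Then $\alpha\bar\alpha=m$, and we take $T_0=\diag(\alpha,\bar\alpha,\alpha,\dots,\bar\alpha,\alpha)$. If $m$ is even, the Hasse--Minkowski theorem gives $a,b\in K$ with $a\bar a+b\bar b=m$. We take the direct sum of $m/2$ blocks $\left(\begin{smallmatrix}a&b\\-\bar b&\bar a\end{smallmatrix}\right)$ and multiply its first row by $x/m^{m/2}$, which has norm $1$.

Let $v\nmid p$ be a finite place of $k$, with completed valuation ring $\mathfrak o_v$, and let $\mathcal O_v$ be the completion of $\mathcal O$ at $v$. We claim that there is a solution $T_v$ over $\mathcal O_v$.

If $v$ splits in $K$, then $\mathcal O_v=\mathfrak o_v\times\mathfrak o_v$ and conjugation exchanges the factors. The first component of $x$ divides $m^m$, so it is a product $d_1\cdots d_m$ of divisors of $m$ in $\mathfrak o_v$. Take the diagonal matrix with entries $(d_i,m/d_i)$.

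If $v$ does not split, it is inert, because $K=k(\zeta_p)$ is unramified over $k$ away from $p$. An element with integral norm is then integral. So $T_0$ itself serves when $m$ is odd. When $m$ is even, $x/m^{m/2}$ is integral. Moreover, one of $m$ and $m-1$ is a unit of $\mathfrak o_v$, and hence a norm from $\mathcal O_v$. Thus $m=a\bar a+b\bar b$ with $a\in\mathcal O_v$ and $b\in\{0,1\}$, and we repeat the construction of $T_0$. This proves the claim.

For $v\nmid p$ finite, the set $\{g\in\SU_m(k_v):gT_0\text{ is integral}\}$ is open and contains $T_vT_0^{-1}$. For almost all $v$ it is the group of integral points. At a place $v\mid p$ the group $\SU_m(k_v)$ is noncompact: either it is $\mathrm{SL}_m(k_v)$, or it is defined by a Hermitian form of dimension at least $3$ over a local field, and such a form is isotropic. Apply strong approximation, with $S$ consisting of the infinite places and those above $p$. We get $g\in\SU_m(k)$ such that $T=gT_0$ is integral away from $p$.
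\end{proof}

We also need matrices with an entry equal to $1$. Write $m-1$ as a sum of four squares, and let $L$ be the corresponding $4\times4$ quaternion matrix, so that $LL^T=L^TL=(m-1)I$. The integer matrix of order $8$
$$B_m=\begin{pmatrix}I&L\\-L^T&I\end{pmatrix}$$
satisfies $B_mB_m^T=mI$.

\begin{prop}\label{main}
Assume that $p=2$, or that some $m\times m$ matrix $T$ over $R$ satisfies $TT^*=mI$. Then there is a Hadamard matrix over $A$ of order $q^sm$ for every large $s$.
\end{prop}

\begin{proof}
Put $h=|A|$ and $n=q^{2j}m$, with $j$ large. If $p=2$, let $t^{(0)}$ be the direct sum of $n/8$ blocks $B_m$. If $p$ is odd, then $h$ is odd and $8\mid n-h^2m$. In this case let $t^{(0)}$ be the direct sum of $h^2$ blocks $aT$, where each $a\in A$ is used $h$ times, and of $(n-h^2m)/8$ blocks $B_m$.

Let $\cT_0$ be the orbit of $t^{(0)}$ under permuting rows and columns and multiplying them by elements of $A$. We apply Proposition~\ref{rounding} with $X=\{1,\dots,n\}^2$ and $\cT=q^j\cT_0$. Every $t\in\cT$ satisfies $tt^*=nI$.

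Item~\ref{c1}. Two distinct positions differ in the row or in the column, so their relative factor is uniformly distributed in $A$ and the mean is $0$. At a single position the mean is $\tr(tt^*)/n^2=1$.

Item~\ref{c2}. Since $\sum_{c\in N}(1-c)=q$, the span of $\cT$ is closed under extracting one row, and likewise one column. Also, any $a\in A$ occurs in any position in some member of $\cT_0$, because $B_m$ has an entry $1$.

Item~\ref{c3}. For $t\in\cT_0$ let $P(t)$ be the matrix with entries $Q(t_{ik})$, taken modulo $\Delta$. We need an affine combination of these matrices with all its entries equal to $q^{-2j}Q(1)$. Let $\mathcal E$ be the $\Lambda$-module generated by their entries, which contains $Q(1)$. Let $\cD$ be the $\Lambda$-module generated by the differences $P(t)-P(t')$.

Let $z$ be an entry of a member of $\cT_0$. As $t^{(0)}$ has at least three blocks, some $t\in\cT_0$ has the submatrix $\left(\begin{smallmatrix}z&0\\0&0\end{smallmatrix}\right)$ in any two prescribed rows and columns. Let $\sigma$ and $\sigma'$ be the permutation matrices that exchange these rows and these columns. Then $(I-\sigma)P(t)(I-\sigma')$ belongs to $\cD$. It equals $Q(z)\left(\begin{smallmatrix}1&-1\\-1&1\end{smallmatrix}\right)$ there, and zero elsewhere. Hence $\cD$ contains every matrix over $\mathcal E$ with zero row and column sums. It therefore suffices to find an affine combination whose row and column sums all equal $nq^{-2j}Q(1)=mQ(1)$.

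The rows and columns through a block $B_m$ have this sum, because $Q(z)=z^2Q(1)$ for $z\in\Z$. If $p=2$ we are done. Otherwise, fix a set $Y$ of $m$ indices among those of the blocks $B_m$. For $1\le l\le h^2$, obtain $t^{(l)}$ from $t^{(0)}$ by exchanging the indices of the $l$-th block $aT$ with those of $Y$, in order, both in the rows and in the columns. Consider
$$P(t^{(0)})+\sum_{l=1}^{h^2}\big(P(t^{(l)})-P(t^{(0)})\big).$$
Its rows outside $Y$ have sum $mQ(1)$. By Lemma~\ref{iota} and $\sum_kT_{ik}\bar T_{ik}=m$, the sum of the $i$-th row of $Y$ exceeds $mQ(1)$ by
$$h\sum_{a\in A}\Big(\sum_kQ(aT_{ik})-mQ(1)\Big)=hm\sum_{a\in A}\big(Q(a)-Q(1)\big),$$
which is zero modulo $\Delta$. The columns are treated in the same way, using $T^*T=mI$.

We obtain $\varphi:\F^k\to A^{n\times n}$ with $\wh\varphi(\xi)\wh\varphi(\xi)^*=\lambda^2nI$ for all $\xi$. By (\ref{auto}), distinct block rows of $H=(\varphi(x-y))_{x,y\in\F^k}$ are orthogonal, and by Fourier inversion $\sum_x\varphi(x)\varphi(x)^*=\lambda^2nI$. So $H$ is a Hadamard matrix over $A$ of order $q^{2j+k}m$. Kronecker products with the matrix of order $q$ give all larger exponents.
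\end{proof}

\begin{theo}[Butson matrices]\label{butson}
Let $h\ge2$ and $m\geq1$.
\begin{enumerate}
\item\label{b1} If $h$ is odd, $p$ is a prime divisor of $h$, and $m$ satisfies the determinant condition for $h$, then a $\BH(p^sm,h)$ exists for every large $s$.
\item\label{b2} A $\BH(h^sm,h)$ exists for every large $s$ if and only if $h^sm$ satisfies the determinant condition for $h$ for some $s\ge0$.
\end{enumerate}
\end{theo}

\begin{proof}
Item~\ref{b1}. If $m^m=x\bar x$, then $x^{p^2}p^{p^2m}$ shows that $p^2m$ satisfies the condition too. Apply Lemma~\ref{integral} and Proposition~\ref{main} to $p^2m$, in case (B).

Item~\ref{b2}. Necessity is clear. For the converse, suppose that $m'=h^{s_0}m$ satisfies the condition. If $h$ is odd, let $p$ be a prime divisor of $h$ and use item~\ref{b1}. If $h$ is even, let $p=2$ and use Seberry's theorem, or Proposition~\ref{main} with $q=2$. Either way a $\BH(p^sm',h)$ exists for large $s$. Take its Kronecker product with $s$ Fourier matrices of order $h/p$.
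\end{proof}

\begin{theo}[Generalized Hadamard codes]\label{gh}
Let $q$ be a power of the prime $p$ and let $m\ge1$. The following are equivalent.
\begin{enumerate}
\item There is a generalized Hadamard code over $\F_q$ of length $p^sm$ for every large $s$.
\item There is such a code for some $s\geq1$.
\item The integer $m$ is $p$-admissible.
\end{enumerate}
\end{theo}

\begin{proof}
The first statement implies the second. The second implies the third by Lemma~\ref{admissible}, since a $\GH(n,q)$ gives a $\BH(n,p)$.

Assume that $m$ is $p$-admissible. Write $q=p^e$, and let $m'=p^im$ with $1\le i\le e$. If $p$ is odd, Lemmas~\ref{admissible} and~\ref{integral} give an $m'\times m'$ matrix $T$ over $\Lambda[\zeta_p]$ with $TT^*=m'I$. Using it in every factor of the ring $R$ of case (G), we get such a matrix over $R$. So, for every $p$, Proposition~\ref{main} gives a $\GH(q^sm',q)$ for large $s$. Letting $i$ vary covers all large powers of $p$.
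\end{proof}

\begin{coro}
Let $m$ be $p$-admissible and let $n=p^sm$, with $s$ large. The largest $q$-ary code of length $n$ and minimum distance $n-n/q$ has exactly $qn$ codewords.
\end{coro}

\begin{proof}
By Plotkin's bound in length $n-1$, at most $n$ codewords start with a given symbol. The codes of Theorem~\ref{gh} attain this.
\end{proof}

\begin{example}{\rm
Ternary generalized Hadamard codes of length $3^sm$ exist for large $s$ exactly when $m$ is even or has the form $a^2+ab+b^2$. Over $\F_5$, the lengths $5^sm$ occur for large $s$ exactly when $m$ is even or every prime $\ell\ne5$ dividing the square-free part of $m$ is $1$ modulo $5$.}
\end{example}

\begin{example}{\rm
The prime $17$ has even order modulo $3$ and modulo $5$. So no matrix of order $3^a5^b\cdot17$ is a Butson matrix over the cube roots of unity, or over the fifth roots. However, $51=|6+\sqrt{-15}|^2$ satisfies the determinant condition for $15$. Hence a $\BH(3^s\cdot17,15)$ exists for every large $s$.}
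\end{example}

\section{Constructions of Hadamard full propelinear codes}\label{sec:groups}

In this section we work in case (G) and prescribe a finite group $G$ as a direct factor of the group of the code.

\subsection{From a $p$-group to a Hadamard group}

The unitary elements $eg+1-e$ used below are the delay factors familiar from the construction of Golay complementary sequences.

\begin{lemm}\label{grouplemma}
Let $G$ be a group of order $m$, where $m$ is odd or $p=2$. Let $P$ be a $p$-group with $N$ in its center and $[P:N]=d^2$, $d\in\Z$. Suppose that $t_0\in\cB=\cB(P)$ satisfies the following.
\begin{enumerate}
\item[a)] $t_0t_0^*=m$, and $t_0$ generates $\cB$ as a two-sided ideal.
\item[b)] $1$ is a $\Lambda$-linear combination of elements $\tau(et_0et_0^*)$, with $e=e^2=e^*\in\cB$.
\end{enumerate}
Then $G\times P\times\F^k$ is a Hadamard group over $\F$ for some $k$.
\end{lemm}

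\begin{proof}
Put $\Gamma=G\times P$ and identify $\cB(\Gamma)=\cB[G]$ with $R^X$, where $X$ is a transversal of $N$ and $|X|=d^2m$. For the finitely many idempotents $e$ needed in b), and for $g,g'\in G$, put
$$t(e,g,g')=(eg+1-e)\,t_0\,(eg'+1-e).$$
Let $\cT$ consist of the elements $d\,\gamma\,t(e,g,g')\,\gamma'$, with $\gamma,\gamma'\in\Gamma$. We check the hypotheses of Proposition~\ref{rounding}.

Each $t\in\cT$ satisfies $tt^*=|X|$. So the square matrix with rows $xt$, $x\in X$, has orthogonal rows of norm $|X|$, and the same holds for its columns. This gives item~\ref{c1} on each orbit $\Gamma t$. Item~\ref{c2} follows from a).

For $t=\sum_gt_gg$ with $t_g\in\cB$, put $w(t)=\sum_g\tau(t_gt_g^*)\,g\in R[G]$. If $z$ denotes the coordinate of $d\gamma t$ at a position in $gP$, then the mean of $z\bar z$ over $\gamma\in P$ is $\tau(t_gt_g^*)$. This mean is an affine combination, and $Q(z)=\iota(z\bar z)$. Thus item~\ref{c3} follows if $\sum_{g\in G}g$ is an affine combination of the elements $w(t(e,g,g'))$.

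The four elements $et_0e$, $et_0(1-e)$, $(1-e)t_0e$ and $(1-e)t_0(1-e)$ are pairwise orthogonal. Hence
$$w(t(e,g,g'))=w_{11}\,gg'+w_{10}\,g+w_{01}\,g'+w_{00},$$
where the $w_{ij}$ do not depend on $g,g'$ and $w_{11}=\tau(et_0et_0^*)$. The alternating sum over $(g,g')$, $(g,1)$, $(1,g')$ and $(1,1)$ is $w_{11}(g-1)(g'-1)$. Also $w(t(e,1,1))=m$. By b), the affine combinations include all of $m+I^2$, where $I$ is the augmentation ideal of $\Lambda[G]$.

The map $g\mapsto g-1$ is a homomorphism $G\to I/I^2$. So the class of $\sum_gg-m=\sum_g(g-1)$ is annihilated by $m$. It is also annihilated by $2$, as we see by replacing $g$ with $g^{-1}$. Since $m$ is odd or $2\in\Lambda^\times$, the class is zero. This proves item~\ref{c3}.

Let $\varphi:\F^k\to N^X$ be given by Proposition~\ref{rounding}. The element $f=\sum_y\varphi(y)\,y$ of $\cB(\Gamma\times\F^k)$ is the sum of a transversal of $N$. Since $\wh\varphi\,\wh\varphi^{\,*}$ is a constant scalar, (\ref{auto}) and Fourier inversion show that $ff^*$ is a scalar. This scalar is $\tau(ff^*)$, the size of the transversal.
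\end{proof}

\begin{theo}\label{oddgroups}
Let $G$ be a group of odd order $m$ and let $q$ be a power of the prime $p$. There is a $p$-group $P$ such that $G\times P$ is the group of a generalized Hadamard full propelinear code over $\F_q$ if and only if $m$ is $p$-admissible. If $p=2$, such a group $P$ exists for every finite group $G$.
\end{theo}

\begin{proof}
Necessity follows from Theorem~\ref{gh}. For the converse, let $d=q^j$ with $j$ large. Let $P_0$ be the Heisenberg group of the operators
$$f(x)\mapsto\omega(c+b\cdot x)f(x+a)\qquad(a,b\in\F^j,\ c\in\F)$$
on the functions $f:\F^j\to R$. The $d^2$ operators with $c=0$ are orthogonal for the form $\tr(uv^*)$, and they have norm $d\in\Lambda^\times$. So they form a basis of $M_d(R)$. Hence $\cB(P_0)=M_d(R)$, with $\tau=\tr/d$.

If $p=2$, let $t_0$ be a direct sum of blocks $B_m$. If $p$ is odd, apply Lemmas~\ref{admissible} and~\ref{integral} to $p^2m$ and divide by $p$. This gives a matrix $T$ over $R$, of odd order $p^2m$, with $TT^*=mI$. Choose $0\le r<8$ with $rp^2m\equiv d\pmod8$. Let $t_0\in M_d(R)$ be the direct sum of at least one block $B_m$, placed first, and of $r$ blocks $T$.

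In both cases the entry $(1,1)$ of $t_0$ is $1$. So $t_0$ generates $M_d(R)$ as an ideal, and the matrix unit $e=E_{11}$ gives $\tau(et_0et_0^*)=1/d$. By Lemma~\ref{grouplemma} we may take $P=P_0\times\F^k$.
\end{proof}

\subsection{The $\Z_2\Z_4\cQ_8$ construction}

The Heisenberg group above grows with $m$. For binary codes it can be replaced by a fixed group of order $32$, made of the factors considered in \cite{dRR}.

\begin{theo}\label{z2z4q8}
For every finite group $G$ there is an integer $a$ such that $G\times\Z_2^a\times\Z_4\times\cQ_8$ is the group of a binary Hadamard full propelinear code.
\end{theo}

\begin{proof}
Let $q=2$, let $P=\langle z\rangle\times\cQ_8$ with $z$ of order $4$, and let $N$ be the center of $\cQ_8$. Then $\cB(P)=\mathbb H[z]/(z^4-1)$, where $\mathbb H$ is the ring of quaternions over $\Lambda=\Z[1/2]$, with basis $1,i_1,i_2,i_3$.

Write $m=|G|=2^bm_0$, with $m_0$ odd. Since $2m_0-1\equiv1\pmod4$, it is a sum of three squares. So there is an integral quaternion $\pi_0$ with real part $1$ and norm $2m_0$. Put
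$$t_0=\pi_0(1+i_1)^{b-1}=x_0+x_1i_1+x_2i_2+x_3i_3.$$
It has norm $m$. As $1+i_1$ is a unit of $\mathbb H$, no odd prime divides all the $x_l$. The identity $4\operatorname{Re}u=u-\sum_li_lui_l$ shows that the two-sided ideal generated by $t_0$ contains every $x_l$. Thus a) of Lemma~\ref{grouplemma} holds.

For $l=1,2,3$, the element $e_l=(1-z^2)(1+zi_l)/4$ satisfies $e_l=e_l^2=e_l^*$, and
$$\tau(e_lt_0e_lt_0^*)=\tfrac18\big(m-\operatorname{Re}(i_lt_0i_lt_0^*)\big)=\tfrac14(x_0^2+x_l^2).$$
The idempotent $e=1$ gives the value $m$. An odd prime dividing these four values would divide $\sum_{l=1}^3(x_0^2+x_l^2)-m=2x_0^2$, and then every $x_l$. So the four values generate $\Lambda$, and b) holds.
\end{proof}

\subsection{Some final remarks}

The factor $\cQ_8$ cannot be dropped from Theorem~\ref{z2z4q8}. Indeed, if an odd prime $\ell$ divides $n$ exactly once, then no abelian group of order $2n$ is a binary Hadamard group. We include the argument, which is of a standard local kind. Write the group as $\langle g\rangle\times\Gamma_0$, with $g$ of order $\ell$, and let $f=\sum_if_ig^i$ be the sum of a transversal, with $ff^*=n$. Let $\mathcal O$ be a localization of $\Z[\zeta_{|\Gamma_0|}]$ at a prime above $\ell$. Then $\ell$ is a uniformizer and $\mathcal O[\langle g\rangle]$ is a local ring. For each of the $n/\ell$ characters $\psi$ of $\Gamma_0$ that are nontrivial on $N$, we have $\psi(f)\psi(f^*)=n$ in this ring. Setting $g=1$ shows that one factor is a unit, so the other is divisible by $\ell$. Hence $\ell$ divides $\sum_\psi|\psi(f_0)|^2=(n/\ell)^2$, which is false.

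Our results give no useful bound on the exponent $s$, because every use of Lemma~\ref{transitive} enlarges the space enormously. In particular they do not bear on the Hadamard conjecture itself. It would be interesting to know whether $s=O(\log m)$ suffices in Theorems~\ref{butson} and~\ref{gh}, as it does for real matrices \cite{Seb}.

Two cases are not covered. When $p$ is odd and $m$ is even, we obtain codes of length $p^sm$, but we do not provide them with a propelinear structure. Also, Theorem~\ref{transfer} needs an elementary abelian group of scalars acting without fixed vectors, so it does not determine the orders of generalized Hadamard matrices over other groups.

\end{document}
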